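\documentclass[aps,pra,amsmath,amssymb,notitlepage,onecolumn]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qe}{\mathcal{Q}_{\mathrm{ent}}}
\newcommand{\Qs}{\mathcal{Q}_{\mathrm{sep}}}
\newcommand{\be}{\bar{\eta}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{How much can entanglement enhance lossy single-molecule biphoton spectroscopy?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a factor of two, and no more.
If all the light scattered by a molecule is collected, an optimised single photon is known to match any entangled biphoton probe.
We settle the case in which the molecule also emits into inaccessible modes.
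For any loss and any detection time, the quantum Fisher information of a biphoton is at most twice that of the best single photon, and a family of trimers shows that this constant is optimal.
At long times, every biphoton experiment can be reproduced to any accuracy with an average of two unentangled photons, without knowledge of the molecule.
We also determine the optimal entangled and unentangled precisions exactly.
When accessible and inaccessible modes couple to the same transition operator, the two coincide for the light-matter coupling of any molecule and for the frequency of a two-level system, and we give them in closed form.
For the inter-site coupling of a dimer, entanglement can be strictly advantageous at every nonzero loss rate.
If the two sites decay independently, the advantage can exceed $56\%$ even when their loss rate is arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction}

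In biphoton spectroscopy, the signal photon of a pair interacts with a sample while the idler is kept aside~\cite{yabushita}.
Whether the entanglement of the pair is needed has long been debated.
Stefanov showed that classically correlated light reproduces the statistics of uncorrelated measurements on the two photons~\cite{stefanov}.
Ko, Cook and Whaley showed that classical pulses reproduce a class of heralded signals~\cite{ko}.

Khan, Albarelli and Datta~\cite{kad}, building on Ref.~\cite{albarelli}, posed the question for a single molecule in terms of the quantum Fisher information (QFI), which allows for all measurements.
Their molecule emits into the signal mode at rate $\Gamma$ and into inaccessible modes at rate $\Gamma_\perp$.
For $\Gamma_\perp=0$ they proved that some single photon matches any biphoton.
For $\Gamma_\perp>0$, which is the usual experimental situation, they left the question open.

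Later work has concentrated on unentangled photons.
Das \emph{et al.}~\cite{das} found the optimal single-photon pulses for $\Gamma_\perp=0$, which consist of two spectral lines, and named imperfect coupling as an open problem.
The QFI of given single-photon pulses has since been studied with losses~\cite{moniri,guha} and with vibrations~\cite{dasvib}.
In general channel estimation, the ancilla-assisted optimum is a minimum over Kraus representations~\cite{fujiwara}, and ancillas are known to help for some noisy channels~\cite{huang}.
Their benefit is at most a factor $3/2$ for low-noise parameters of a qubit~\cite{hotta}, and Ref.~\cite{naikoo} gives sufficient conditions for it to vanish.
Optimal probes are also known when only the transmittances of a set of modes are unknown~\cite{nair}.
A molecule, however, imprints its parameters on both the loss and the phase of a continuum of modes.
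To our knowledge, neither an advantage over the best single photon nor a limit on its size has been proved in this setting.

Write $\Qe$ and $\Qs$ for the largest QFI per probe with and without entanglement. We prove the following.
\begin{enumerate}
\item For any loss and detection time, $\Qe\le2\Qs$ [Theorem~\ref{th:two}]. The constant $2$ cannot be lowered [Theorem~\ref{th:sharp}].
\item At long times, an average of two unentangled photons reproduces the output of any biphoton probe [Theorem~\ref{th:sim}].
\item At long times, $\Qe$ and $\Qs$ are given exactly by optimisations over two and three real variables. Two spectral lines suffice for both [Theorem~\ref{th:exact}].
\item In the model of Ref.~\cite{kad}, entanglement is useless for estimating $\Gamma$, or the frequency of a two-level system (TLS). The optimal precisions extend those of Ref.~\cite{das} to all $\Gamma_\perp$ [Theorem~\ref{th:none}].
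\item In the same model, entanglement is strictly useful for the coupling $J$ of suitable coupled dimers (CD), at every $\Gamma_\perp>0$ [Theorem~\ref{th:common}]. This answers the question left open in Ref.~\cite{kad}.
\end{enumerate}

Section~\ref{sec:est} defines the estimation problem and Section~\ref{sec:model} the interaction.
Section~\ref{sec:qfi} contains the general results.
Sections~\ref{sec:common} and~\ref{sec:general} apply them to specific molecules, and Section~\ref{sec:concl} concludes.
The longer proofs are in the appendices.

\section{Probe Optimisation As An Estimation Problem}\label{sec:est}

Let the detected light be in a state $\rho$ that depends on a real molecular parameter $\theta$, and let a dot denote $\partial_\theta$.
The variance of an unbiased estimator based on $n$ repetitions is at least $1/(n\Q(\rho))$~\cite{braunstein}.
We use the variational form of the QFI~\cite{macieszczak},
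\begin{equation}\label{eq:var}
\Q(\rho)=\sup_{X=X^\dagger}\Tr\left(2\dot\rho X-\rho X^2\right),
\end{equation}
with $X$ bounded.
It also applies to unnormalised $\rho$.
It is convex, and additive over fixed orthogonal blocks.
For a number $N>0$ it gives $\dot N^2/N$.
For an unnormalised vector $\psi\neq0$ it gives
\begin{equation}\label{eq:pure}
\Q(\ket\psi\bra\psi)=4\|\dot\psi\|^2-\frac{4(\im\av{\psi|\dot\psi})^2}{\|\psi\|^2}=\min_{\nu\in\mathbb R}\|2\dot\psi-i\nu\psi\|^2 .
\end{equation}

A probe consists of one signal (S) photon, which passes the molecule once, and an arbitrary idler (I).
We define $\Qe$ as the supremum of the output QFI over all probes, and $\Qs$ as the supremum over separable ones.
By convexity, pure probes suffice in both cases, so $\Qs$ is the supremum over single-photon wavepackets with no idler.
As in Refs.~\cite{kad,das}, the optimal probes may depend on the working value of $\theta$.

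\section{Light-Matter Interaction With Inaccessible Modes}\label{sec:model}

The molecule starts in its ground state $\ket g$.
It has a $P$-dimensional singly-excited manifold with Hamiltonian $H$.
With $\hbar=1$, and in the rotating-wave and white-noise approximations,
\begin{equation}\label{eq:ham}
H(t)=H-i\sum_{k\ge0}\left(\ket{\gamma_k}\bra g\,a_k(t)-\mathrm{h.c.}\right).
\end{equation}
Here $a_0$ is the signal mode and $\|\gamma_0\|^2=\Gamma$.
The finitely many modes $k\ge1$ are inaccessible and start in the vacuum.
Both $H$ and the $\gamma_k$ may depend smoothly on $\theta$.

The number of excitations is conserved.
At any detection time, the excitation is therefore either in the detected modes, with everything else in its ground state, or it is missing from them.
The first alternative acts on the signal wavepacket as a linear contraction $K$, which we take to be norm-differentiable in $\theta$.
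With $\Lambda=1-K^\dagger K$, a probe $\ket\Phi$ becomes
\begin{equation}\label{eq:out}
\rho_{\rm out}=\ket\Psi\bra\Psi+\ket{0^{\rm S}}\bra{0^{\rm S}}\otimes\sigma,\qquad
\ket\Psi=(K\otimes1)\ket\Phi,\qquad
\sigma=\Tr_{\rm S}\left[(\Lambda\otimes1)\ket\Phi\bra\Phi\right].
\end{equation}
The two terms lie in orthogonal blocks, so
\begin{equation}\label{eq:split}
\Q(\rho_{\rm out})=\Q(\ket\Psi\bra\Psi)+\Q(\sigma).
\end{equation}
This is the three-term decomposition of Ref.~\cite{kad}, with its classical term shared between two unnormalised blocks.

\subsection{Long detection times}

All results except Theorem~\ref{th:two} concern long times.
We assume that $H_{\rm eff}=H-\frac i2\sum_k\ket{\gamma_k}\bra{\gamma_k}$ has no real eigenvalue, so that every excitation decays.
For an incoming wavepacket $\xi(t)$, the excited amplitude obeys $d\psi/dt=-iH_{\rm eff}\psi-\gamma_0\xi$, and mode $k$ carries away $\delta_{k0}\xi+\av{\gamma_k|\psi}$.
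A photon of frequency $\omega$ thus scatters into mode $k$ with amplitude
\begin{equation}
\tau_k(\omega)=\delta_{k0}-i\bra{\gamma_k}(\omega-H_{\rm eff})^{-1}\ket{\gamma_0}.
\end{equation}
Hence $K$ is multiplication by $\tau\equiv\tau_0$, and $\Lambda$ is multiplication by $\ell=1-|\tau|^2=\sum_{k\ge1}|\tau_k|^2$.

Put $f=\dot\ell^2/\ell$, with $f=0$ if $\ell\equiv0$.
This rational function of $\omega$ is bounded by $4\sum_{k\ge1}|\dot\tau_k|^2$.
So $\tau$, $\dot\tau$ and $f$ extend continuously to the compactified frequency axis $\mathbb R\cup\{\infty\}$, with $\tau=1$ and $\dot\tau=f=0$ at $\infty$.
Maxima over $\omega$ include this far-detuned point.
We write $\av\cdot$ for the average over the signal spectrum $p(\omega)$.

\subsection{Common decay}

In the model of Ref.~\cite{kad}, signal and environment couple to the same operator: $\gamma_0=\sqrt\Gamma\gamma$ and $\gamma_1=\sqrt{\Gamma_\perp}\gamma$ for a unit vector $\gamma$.
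We call this \emph{common decay}.
Equation~\eqref{eq:ham} also allows non-parallel dipoles and independent decay of the sites.

Let $\kappa=\Gamma+\Gamma_\perp$, $\eta=\Gamma/\kappa$ and $\be=1-\eta$.
For common decay $H_{\rm eff}$ is a rank-one perturbation of $H$, which gives
\begin{equation}\label{eq:tau}
\tau=1-\frac{2\eta}{1-ix}=\be+\eta e^{i\varphi},\qquad
\frac1x=\frac\kappa2\bra\gamma(\omega-H)^{-1}\ket\gamma,\qquad
\varphi=\pi+2\arctan x .
\end{equation}
The loss probability is $\ell=4\eta\be u$, where $u=1/(1+x^2)=\sin^2(\varphi/2)$.

\section{QFI for Entangled and Unentangled Probes}\label{sec:qfi}

A single photon can match either term of Eq.~\eqref{eq:split}, although the same photon need not match both.

\begin{theorem}\label{th:two}
For every channel of the form~\eqref{eq:out}, $\Qs\le\Qe\le2\Qs$.
\end{theorem}

\begin{proof}
We show that each term of Eq.~\eqref{eq:split} is at most $\Qs$.

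By Eq.~\eqref{eq:pure}, the first term depends only on the expectations of $K^\dagger K$, $\dot K^\dagger\dot K$ and $i(\dot K^\dagger K-K^\dagger\dot K)$ in the reduced signal state.
For three Hermitian matrices of size at least three, the triples of expectations in complex unit vectors form a convex set~\cite{auyeung}.
This extends to bounded operators by compression to three-dimensional subspaces.
A bounded convex subset of $\mathbb R^3$ contains all countable convex combinations of its points.
Hence some single-photon wavepacket has the same three expectations as the reduced signal state, and so the same first term.

For the second term, apply Eq.~\eqref{eq:var} with $X=\lambda\ket{0^{\rm S}}\bra{0^{\rm S}}$ to an arbitrary single-photon probe.
This gives the operator inequality $2\lambda\dot\Lambda-\lambda^2\Lambda\le\Qs$ for every real $\lambda$.
Let $X=\sum_j\lambda_j\Pi_j$ be an idler observable with finitely many spectral projectors $\Pi_j$. Then
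\begin{equation}
\Tr(2\dot\sigma X-\sigma X^2)=\sum_j\bra\Phi(2\lambda_j\dot\Lambda-\lambda_j^2\Lambda)\otimes\Pi_j\ket\Phi\le\Qs .
\end{equation}
Such observables are norm-dense among the bounded ones, so $\Q(\sigma)\le\Qs$.
\end{proof}

The proof uses only Eq.~\eqref{eq:out}.
It therefore covers finite detection times, several collected output modes and imperfect collection.

\subsection{Simulating a biphoton with two single photons}

At long times the factor two has an operational meaning that does not rely on local estimation.
Write the probe as $\ket\Phi=\int d\omega\sqrt{p(\omega)}\ket\omega\ket{e_\omega}$, with unit idler vectors $e_\omega$.
Divide the frequency axis into bins $B_j$ of width $h$, and let $p_j=\int_{B_j}p$.
The following protocol uses rejection sampling~\cite{vonneumann}.
\begin{enumerate}
\item Send one photon with spectral amplitude $\sqrt p$. If it arrives, apply the isometry $\ket\omega\mapsto\ket\omega\ket{e_\omega}$ and stop.
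\item Otherwise, draw $j$ with probability $p_j$ and send a photon with amplitude $\sqrt{p/p_j}$ restricted to $B_j$. Repeat with fresh draws until a photon is lost.
\item If the lost photon came from $B_j$, prepare the signal vacuum and the idler state $p_j^{-1}\int_{B_j}d\omega\,p\ket{e_\omega}\bra{e_\omega}$.
\end{enumerate}

\begin{theorem}\label{th:sim}
For every molecule, this protocol sends at most two photons on average. Its output differs from $\rho_{\rm out}$ by at most $h\sup_\omega|\partial_\omega\ell|$ in trace norm.
\end{theorem}

\begin{proof}
The isometry commutes with multiplication by $\tau$, so step 1 produces $\ket\Psi\bra\Psi$ exactly.
It fails with probability $N=\av\ell$, and we may assume $N>0$.
Let $\ell_j$ be the $p$-weighted mean of $\ell$ over $B_j$.
Each round of step 2 ends in a loss with probability $\sum_jp_j\ell_j=N$.
The mean number of photons is therefore $1+N\cdot N^{-1}=2$.
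The protocol ends in bin $j$ with probability $N\cdot p_j\ell_j/N=p_j\ell_j$.
It thus produces $\sigma=\int d\omega\,p\,\ell\ket{e_\omega}\bra{e_\omega}$ with $\ell$ replaced by $\ell_j$ on each $B_j$.
On that bin, $|\ell-\ell_j|\le h\sup|\partial_\omega\ell|$.
\end{proof}

The isometry and the idler preparation can be absorbed into the final measurement and data processing, so no idler has to be created.
The protocol does not depend on the molecule and reproduces the output state itself.
It therefore applies equally to multiparameter estimation, Bayesian estimation and hypothesis testing.
The cost of two photons is a mean, and its variance $2(1-N)/N$ is large when losses are rare.

\subsection{Exact optimal precisions}

For real $\nu$ and $\mu$, define the functions of frequency
\begin{equation}\label{eq:GF}
G_\nu=|2\dot\tau-i\nu\tau|^2+f,\qquad
F_{\nu,\mu}=|2\dot\tau-i\nu\tau|^2+2\mu\dot\ell-\mu^2\ell .
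\end{equation}

\begin{theorem}\label{th:exact}
At long times,
\begin{equation}\label{eq:exact}
\Qe=\min_\nu\max_\omega G_\nu(\omega),\qquad
\Qs=\sup_\mu\min_\nu\max_\omega F_{\nu,\mu}(\omega).
\end{equation}
Each is approached by probes whose signal spectrum consists of at most two narrow lines. A two-dimensional idler suffices for $\Qe$.
\end{theorem}

Appendix~\ref{app:exact} gives the proof.
The first formula can be read as an explicit evaluation of the minimisation in Ref.~\cite{fujiwara}.
For $\ell\equiv0$, both reduce to the result of Ref.~\cite{das}.
The vacuum component of a weakly pumped down-conversion state acts like spectral weight at $\omega=\infty$, so such states are also bounded by $\Qe$.

Wherever $\ell>0$,
\begin{equation}\label{eq:gap}
G_\nu-F_{\nu,\mu}=\ell\,(\dot\ell/\ell-\mu)^2 .
\end{equation}
This identifies what entanglement provides.
The idler records which line a lost photon came from, while a transmitted photon keeps the coherence between the lines.
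The record is useful only if the two lines have different values of $\dot\ell/\ell$.

\section{Spectroscopy With Common Decay}\label{sec:common}

Throughout this section $0<\eta<1$.
When $\theta$ is a parameter of $H$, we write $v=\dot\varphi$.
Then $\dot\tau=i\eta ve^{i\varphi}$, $\dot\ell=2\eta\be v\sin\varphi$ and $f=4\eta\be(1-u)v^2$, so that
\begin{equation}\label{eq:G}
G_\nu=\nu^2+4\eta v(v-\nu)-\ell\,(v-\nu)^2 .
\end{equation}

\subsection{Rates and frequencies: no advantage}

\begin{theorem}\label{th:none}
For common decay, $\Qe=\Qs$ in each of the following cases.

(a) The molecule is arbitrary and $\theta$ enters only through $\Gamma$ and $\Gamma_\perp$. For $\theta=\Gamma$ at fixed $\Gamma_\perp$, the common value is
\begin{equation}\label{eq:QGamma}
\frac{4z}{\Gamma^2}\left[1+3\eta-4(1+\eta\be)z+4\be z^2\right],\qquad z=\min(\eta,z_-),
\end{equation}
where $z_-$ is the smaller root of $1+3\eta-8(1+\eta\be)z+12\be z^2$.

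(b) The molecule is arbitrary, $\Gamma_\perp\le\Gamma$, and $\theta$ is a parameter of $H$ with $\dot H\ge0$, such as a site energy. The common value is $\max_\omega v^2$. For the frequency $\omega_0$ of a TLS this is $16/\kappa^2$.

(c) The molecule is a TLS, $\theta=\omega_0$ and $\Gamma_\perp>\Gamma$. With $k=4\eta\be$, the common value is
\begin{equation}\label{eq:Qomega}
\frac{16}{\kappa^2}\,\frac{ku_*^2(1-u_*)}{1-ku_*},\qquad
u_*=\frac{4}{3+k+\sqrt{(1-k)(9-k)}} .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:none}.
As $\Gamma_\perp\to0$ we recover the values $4/\Gamma^2$ and $16/\Gamma^2$ of Ref.~\cite{das}.
For $\Gamma_\perp\ge4\Gamma$, Eq.~\eqref{eq:QGamma} equals $4\Gamma_\perp/(\Gamma\kappa^2)$, which is approached by counting transmitted resonant photons.
The value in (b) depends on the rates only through $\kappa$.
At fixed total linewidth, losing up to half of the emission therefore costs no precision on a site energy.

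\subsection{CD spectroscopy and larger molecules: a strict advantage}

\begin{theorem}\label{th:common}
Assume common decay.

(a) Consider a CD with $H=\omega_a\ket a\bra a+\omega_b\ket b\bra b+J(\ket a\bra b+\ket b\bra a)$ and $\ket\gamma=\ket a$, and let $\theta=J$.
For every $\Gamma_\perp>0$ and every sufficiently small $\omega_a-\omega_b\ne0$, we have $\Qe>\Qs$ for all sufficiently small $J\neq0$.
If $\Gamma_\perp\le\Gamma$, any $\omega_a-\omega_b\neq0$ is allowed.

(b) For $\Gamma_\perp=\Gamma$ there is a molecule, and a parameter of its Hamiltonian, with $\Qe>\frac76\Qs$.
\end{theorem}

Appendix~\ref{app:common} proves both parts.
The comparison is with \emph{all} unentangled probes, whereas the enhancement computed in Ref.~\cite{kad} compares down-conversion states with one another.
Part (a) establishes a gap but not its size, which may be very small.
Part (b) shows that the gap can be appreciable within the same model.

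\section{Spectroscopy With Site-Dependent Decay}\label{sec:general}

With common decay and $\Gamma_\perp\le\Gamma$, every Hamiltonian parameter obeys $\Qe\le(1+4\eta\be)\Qs$ (Appendix~\ref{app:none}).
The advantage then vanishes with the loss, uniformly over molecules.
This fails when the environment couples to other operators than the signal does.
We choose units in which $\Gamma=2$.

\begin{theorem}\label{th:sharp}
(a) Consider a CD with equal dipoles, $\ket{\gamma_0}=\ket a+\ket b$, whose sites decay independently, $\ket{\gamma_1}=\sqrt{2\epsilon}\ket a$ and $\ket{\gamma_2}=\sqrt{2\epsilon}\ket b$.
Let $\omega_a=-\omega_b=\sqrt{27\epsilon}/2$ relative to the carrier, and estimate $J$ at $J=1/\epsilon$. Then
\begin{equation}
\liminf_{\epsilon\to0}\ \Qe/\Qs\ge25/16 .
\end{equation}

(b) Consider a trimer with $\ket{\gamma_0}=\sqrt2\ket1$, $\ket{\gamma_1}=\sqrt2\,\Omega\ket3$ and
\begin{equation}\label{eq:trimer}
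H=\Omega\ket1\bra2+\ket1\bra3+\frac\theta8\ket2\left(\bra1+2\Omega\bra3\right)+\mathrm{h.c.}
\end{equation}
At $\theta=0$, we have $\Qe/\Qs\to2$ as $\Omega\to\infty$.
\end{theorem}

The proof is in Appendix~\ref{app:sharp}.
In a site basis containing $\ket2$ and the normalised vector along $\ket1+2\Omega\ket3$, the parameter in (b) is proportional to a single inter-site coupling.

The two examples work differently.
In the dimer, a nearly dark exciton carries information in rare losses, and a bright exciton carries it in a phase.
Without an idler, the more frequent losses from the bright line mask the informative ones.
In the trimer, $\theta$ shifts two lines in opposite directions and also changes their losses in opposite directions.
The balanced superposition that is best for the phase then has a total loss that is insensitive to $\theta$.
Table~\ref{tab} collects the results.

\begin{table}[h]
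\begin{tabular}{|l|l|c|}
\hline
Decay & Molecule and parameter & $\Qe/\Qs$\\ \hline
common & any molecule, $\Gamma$ & $1$\\
common & TLS, $\omega_0$ & $1$\\
common, $\Gamma_\perp\le\Gamma$ & any molecule, site energy & $1$\\
common, any $\Gamma_\perp>0$ & CD of Theorem~\ref{th:common}(a), $J$ & $>1$\\
common, $\Gamma_\perp=\Gamma$ & molecule of Theorem~\ref{th:common}(b) & $>7/6$\\
independent sites & supremum over CDs, $J$ & $\ge25/16$\\
general & supremum over molecules and parameters & $2$\\ \hline
\end{tabular}
\caption{Advantage of the best biphoton over the best single photon at long times.}
\label{tab}
\end{table}

\section{Conclusions}\label{sec:concl}

Emission into inaccessible modes makes entanglement a resource for single-molecule biphoton spectroscopy, and the largest possible gain in QFI is exactly a factor of two.
For a given molecule, Eq.~\eqref{eq:exact} determines the gain from the transmission amplitude alone.
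An enhancement above two in this setting implies that the single-photon benchmark was not optimised.

These statements count probes that contain one signal photon, and the optimal values are approached with long, narrowband pulses.
The examples with large gains need widely separated rates, and we do not claim that they are typical.
Two questions remain open.
One is the best constant for common decay alone, which we have placed between $7/6$ and $2$.
The other is whether a constant bound survives phonon-induced dephasing, for which Eq.~\eqref{eq:out} no longer holds.

\appendix

\section{Proof of Theorem~\ref{th:exact}}\label{app:exact}

\begin{lemma}\label{lem}
Let $h_\nu=a\nu^2-2b\nu+c$, where $a\ge0$, $b$ and $c$ are continuous on $\mathbb R\cup\{\infty\}$, $a(\infty)=1$, and $b=0$ wherever $a=0$.
Then the maximum of $\min_\nu\av{h_\nu}$ over probability distributions is $\min_\nu\max_\omega h_\nu$.
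It is attained on at most two points.
It is approached by two narrow lines whose centres avoid any given finite set.
\end{lemma}

\begin{proof}
No distribution exceeds the stated value.
The convex function $m(\nu)=\max_\omega h_\nu$ diverges as $|\nu|\to\infty$, so it has a minimiser $\nu_*$.
Its right and left derivatives are the largest and smallest values of $\partial_\nu h_\nu$ over the maximising $\omega$~\cite{danskin}.
Hence at $\nu_*$ there are maximisers $\omega_\pm$ with $\pm\partial_\nu h_\nu(\omega_\pm)\ge0$.
Weight them so that $\av{\partial_\nu h_\nu}=0$ at $\nu_*$.
By convexity, $\min_\nu\av{h_\nu}=m(\nu_*)$.

If $\av a>0$, this minimum equals $\av c-\av b^2/\av a$, which is continuous as the points are moved and broadened.
If $\av a=0$, one of the points has $a=b=0$ and $c=m(\nu_*)$.
Keep only that point, give an arbitrarily small weight to $\infty$, and argue as before.
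\end{proof}

For a single photon with spectrum $p$, Eqs.~\eqref{eq:pure} and~\eqref{eq:split} give
\begin{equation}\label{eq:single}
\Q(\rho_{\rm out})=\min_\nu\av{|2\dot\tau-i\nu\tau|^2}+\frac{\av{\dot\ell}^2}{\av\ell}=\sup_\mu\min_\nu\av{F_{\nu,\mu}},
\end{equation}
where the fraction is absent if $\ell\equiv0$.
The first expression is equivalent to those in Refs.~\cite{albarelli,moniri}.
Exchanging the suprema over $p$ and $\mu$ and applying Lemma~\ref{lem} gives the formula for $\Qs$.

A biphoton with signal spectrum $p$ has the same first term.
For any idler observable $X$ we have $2\dot\ell X-\ell X^2\le f$ at each frequency.
Inserting $\sigma=\int d\omega\,p\,\ell\ket{e_\omega}\bra{e_\omega}$ into Eq.~\eqref{eq:var} therefore gives $\Q(\sigma)\le\av f$.
Thus $\Q(\rho_{\rm out})\le\min_\nu\av{G_\nu}\le\min_\nu\max_\omega G_\nu$.

Conversely, take $\ket\Phi=\sum_{j=1,2}\sqrt{q_j}\ket{\xi_j}\ket j$ with orthonormal idler states.
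Then $\Q(\sigma)=\sum_jq_j\dot N_j^2/N_j$, where $N_j=\bra{\xi_j}\Lambda\ket{\xi_j}$.
Let each $\xi_j$ narrow to a frequency at which $\ell>0$.
The output QFI tends to $\min_\nu\av{G_\nu}$ for the resulting two-point distribution.
Unless $\ell\equiv0$, when the loss term is absent, $\ell$ has finitely many zeros.
Lemma~\ref{lem} completes the proof.

\section{Proof of Theorem~\ref{th:none}}\label{app:none}

\subsection{Rates}

Above the largest eigenvalue of $H$, the variable $x$ of Eq.~\eqref{eq:tau} takes all positive values.
Below the smallest it takes all negative values, and it vanishes at the eigenvalues.
If $\theta$ enters only through the rates, the map $x\mapsto-x$ conjugates $\tau$ and $\dot\tau$ and preserves $\ell$ and $\dot\ell$.
Consequently $G_\nu(x)+G_\nu(-x)=2G_0(x)+2\nu^2|\tau|^2$.

Choose $\mu=\dot\ell/\ell$ at $x$.
By Eq.~\eqref{eq:gap}, $F_{\nu,\mu}=G_\nu$ at both $\pm x$, so $\Qs\ge G_0(x)$.
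Since also $\Qe\le\max G_0$, both quantities equal $\max G_0$.

For $\theta=\Gamma$, note that $\kappa x$ does not depend on $\Gamma$. With $z=\eta u\in[0,\eta]$,
\begin{equation}
\Gamma\dot\tau=-\frac{2\eta(\be-ix)}{(1-ix)^2},\qquad \ell=4\be z,\qquad \Gamma\dot\ell=(1-2z)\ell .
\end{equation}
Hence $\Gamma^2G_0=16\eta z-16\eta(2-\eta)z^2+4\be z(1-2z)^2$, which is the cubic in Eq.~\eqref{eq:QGamma}.
Its derivative is four times the quadratic that defines $z_-$.
That quadratic has real roots, because $3\be(1+3\eta)\le4$.
It is positive at $0$ and decreasing on $[0,\eta]$, because $24\be\eta<8$.
The maximum is therefore at $\min(\eta,z_-)$.
At $z=\eta$ the quadratic equals $1-5\eta+4\eta^2\be$, which is positive for $\eta\le1/5$.

\subsection{Semidefinite perturbations}

Let $\eta\ge1/2$, and let $\theta$ be any parameter of $H$.
Fix a frequency with $\ell>0$ and take $\mu=\dot\ell/\ell$ there.
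Give this frequency the weight $1/(2\eta)$ and put the rest at $\infty$.
By Eqs.~\eqref{eq:gap} and~\eqref{eq:G},
\begin{equation}
\av{F_{\nu,\mu}}=\av{G_\nu}=v^2+(1-2\be u)(v-\nu)^2\ge v^2 .
\end{equation}
By continuity of $v$, it follows that $\Qs\ge\max v^2$.
Since $G_\nu\le F_{\nu,0}+4\eta\be\max v^2$, we also obtain the bound $\Qe\le(1+4\eta\be)\Qs$ quoted in Section~\ref{sec:general}.

If $\dot H\ge0$, then $\partial_\theta(1/x)=\frac\kappa2\bra\gamma(\omega-H)^{-1}\dot H(\omega-H)^{-1}\ket\gamma\ge0$.
Hence $v=2u\dot x\le0$ everywhere.
For $\nu=\min v$ we have $v(v-\nu)\le0$, and Eq.~\eqref{eq:G} gives $G_\nu\le\nu^2$.
Thus $\Qe\le\max v^2$.
For a TLS, $x=2(\omega-\omega_0)/\kappa$ and $v=-4u/\kappa$.

\subsection{TLS frequency for $\Gamma_\perp>\Gamma$}

Rescale $\theta$ so that $v=u\in[0,1]$, which removes the factor $16/\kappa^2$.
Then $G_\nu(u)=\nu^2+4\eta u(u-\nu)-ku(u-\nu)^2$.
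Its minimum over $\nu$ and the minimiser are
\begin{equation}
M(u)=\frac{ku^2(1-u)}{1-ku},\qquad \nu(u)=\frac{2\eta u(1-2\be u)}{1-ku}.
\end{equation}
A single narrow line gives $\Qs\ge M(u)$.
The equation $M'=0$ reduces to $2-(3+k)u+2ku^2=0$, whose smaller root is $u_*$.

Put $e=1-2\eta\in(0,1)$, so that $k=1-e^2$. Expanding gives
\begin{equation}
M(u)-\nu(u)^2=\frac{4\eta e\,u^2\,[1-(1+\eta e)u]}{(1-ku)^2},\qquad
\frac1{u_*}=1+\frac e4\left(\sqrt{8+e^2}-e\right)\ge1+\frac e2>1+\eta e .
\end{equation}
With $\nu_*=\nu(u_*)$, we thus have $G_{\nu_*}(u_*)=M(u_*)>\nu_*^2=G_{\nu_*}(0)$.

The function $G_{\nu_*}(u)$ is a cubic with negative leading coefficient.
It is stationary at $u_*$, because $\partial_uG_{\nu_*}(u_*)=M'(u_*)=0$.
If $u_*$ were not its local maximum, the cubic would decrease on $[0,u_*]$, contradicting $G_{\nu_*}(u_*)>G_{\nu_*}(0)$.
So $u_*$ maximises it on $u\ge0$, and $\Qe\le M(u_*)$.

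\section{Proof of Theorem~\ref{th:common}}\label{app:common}

\subsection{A limiting problem}

For common decay and a Hamiltonian parameter, $G_\nu$ and $F_{\nu,\mu}$ depend on frequency only through $(\varphi,v)$.
Fix a distribution and the function $\varphi$.
Then $\min_\nu\av{G_\nu}$ and $\sup_\mu\min_\nu\av{F_{\nu,\mu}}$ are nonnegative quadratic forms in $v$, bounded by $\av{G_0}\le4\|v\|_\infty^2$.
Their square roots are therefore $2$-Lipschitz in $v$ for the supremum norm.
This remains true after taking a supremum over distributions.

We first treat
\begin{equation}
v_B(\varphi)=\sin\varphi+B(1-\cos\varphi)
\end{equation}
on the circle, where $\varphi=0$ plays the role of $\omega=\infty$.
Let $\mathcal E_B$ and $\mathcal S_B$ be the two expressions in Eq.~\eqref{eq:exact} for this function.
Let $\mathcal M_B$ be the supremum of $\min_\nu\av{G_\nu}$ over distributions supported on $\varphi=0$ and one other point.

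\emph{Step 1: if $B\neq0$ and $\mathcal E_B>\mathcal M_B$, then $\mathcal E_B>\mathcal S_B$.}
Put $U=\sin\varphi-B\cos\varphi$ and $W=\cos\varphi+B\sin\varphi$.
Then $v_B=B+U$, $U^2+W^2=1+B^2$ and $\dot\ell=(1+W)\ell$.
For each distribution, an optimal $\mu$ lies in the range of $1+W$.
The supremum over $\mu$ may thus be restricted to a compact interval, where it is attained.

Suppose that $\mathcal S_B=\mathcal E_B$.
Take the optimal $\mu$, its two-point distribution from Lemma~\ref{lem}, and the $\nu$ that attains $\mathcal E_B$.
Then $F_{\nu,\mu}\le G_\nu\le\mathcal E_B$ everywhere, while $\av{F_{\nu,\mu}}\ge\mathcal E_B$.
So $F_{\nu,\mu}=G_\nu=\mathcal E_B$ on the support.
Since $\mathcal E_B>\mathcal M_B$, the support consists of two distinct points with $\ell>0$.
By Eq.~\eqref{eq:gap}, $1+W=\mu$ at both.

Now
\begin{equation}
F_{\nu,\mu}=\nu^2+4\eta^2v_B(v_B-\nu)+4\eta\be v_B(\mu\sin\varphi-\nu\cos\varphi)-2\eta\be(\mu^2+\nu^2)(1-\cos\varphi).
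\end{equation}
Thus $\mathcal E_B-F_{\nu,\mu}$ is a nonnegative trigonometric polynomial of degree at most two, with double zeros at both points.
Four zeros determine such a polynomial up to a factor, so
\begin{equation}\label{eq:match}
F_{\nu,\mu}=\mathcal E_B-C(1-\mu+W)^2,\qquad C\ge0 .
\end{equation}
We compare coefficients in the basis $1,U,W,U^2,UW$, using $(1+B^2)\sin\varphi=U+BW$ and $(1+B^2)\cos\varphi=W-BU$.
The coefficient of $UW$ gives $\nu=B\mu$.
Those of $U^2$, $U$ and $W$ then give
\begin{equation}
C=4\eta(\eta+\be\mu),\qquad B(2-\mu)(2\eta+\be\mu)=0,\qquad \eta\be\mu^2=C(\mu-1).
\end{equation}
If $\be\mu=-2\eta$, then $C<0$.
If $\mu=2$, the last equation reads $\be=1+\be$.
Both are impossible, which proves Step 1.

\emph{Step 2: $\mathcal E_B>\mathcal M_B$ for small $|B|$.}
By the Lipschitz property it suffices to treat $B=0$.
The symmetry $\varphi\mapsto-\varphi$ gives $\mathcal E_0=\max G_0$, where $G_0=16\eta u(1-u)(1-\be u)$.
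Every maximiser has $0<u<1/2$.
The supremum $\mathcal M_0$ is attained, by upper semicontinuity and compactness.
If it equalled $\mathcal E_0$, the optimal distribution would be supported on maximisers of $G_0$.
As $G_0=0$ at $\varphi=0$, it would be a single point.
At that point $\partial_\nu G_\nu|_{\nu=0}=-4\eta(1-2\be u)\sin\varphi\ne0$, so $\min_\nu G_\nu<\mathcal E_0$.
This is a contradiction.

\emph{Step 3: $\mathcal E_B>\mathcal M_B$ for all $B$ if $\eta\ge1/2$.}
Reversing the signs of $\varphi$, $\nu$ and $B$ lets us assume $B\ge0$.
Then $v_*=\max v_B=\max|v_B|$.
Choosing $\nu=v_B(\varphi)$ makes $G_\nu=\nu^2$ at both $\varphi$ and $0$, so $\mathcal M_B\le v_*^2$.
It remains to show that $\max G_\nu>v_*^2$ for every $\nu$.

For $\nu>v_*$, use $\varphi=0$.
For $\nu=v_*$, use small negative $\varphi$, where $G_\nu=v_*^2-4\eta v_*\varphi+O(\varphi^2)$.
For $\nu<v_*$, use the maximiser of $v_B$, where
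\begin{equation}
G_\nu=v_*^2+2(2\eta-1)v_*(v_*-\nu)+|\tau|^2(v_*-\nu)^2 .
\end{equation}
At this point $W=0$, so $\varphi\ne\pi$ and $\tau\neq0$.

\subsection{The dimer}

Choose units with $\kappa=2$, and put $w=\omega-\omega_b$ and $B=\omega_b-\omega_a$.
Equation~\eqref{eq:tau} gives $x=w+B-J^2/w$ and $v=-4Ju/w$.
Using $\sin\varphi=-2xu$ and $1-\cos\varphi=2u$,
\begin{equation}
-\frac J2v=\frac{2uJ^2}{w}=v_B(\varphi)+2uw .
\end{equation}
Up to an error of at most $2|J|$, this equals $v_B(\varphi)$ for $|w|\le|J|$ and $0$ for $|w|>|J|$.

The first range covers the whole circle of $\varphi$.
Points with $v=0$ have $F_{\nu,\mu}\le\nu^2$, which is the value at $\varphi=0$, so they do not raise $\max F_{\nu,\mu}$.
The Lipschitz property now gives
\begin{equation}
\frac{|J|}2\sqrt{\Qe}\ge\sqrt{\mathcal E_B}-4|J|,\qquad
\frac{|J|}2\sqrt{\Qs}\le\sqrt{\mathcal S_B}+4|J| .
\end{equation}
Together with Steps 1--3, this proves part (a).

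\subsection{An advantage above $7/6$}

Let $P$ be even, and write $\omega=-\cot(\alpha/2)$ with $0<\alpha<2\pi$.
Define real functions $c$ and $s$ by $c+is=e^{iP\alpha/2}=(\omega-i)^P/(1+\omega^2)^{P/2}$.
We construct a molecule with $\varphi=P\alpha$ modulo $2\pi$, and with
\begin{equation}\label{eq:vP}
v=\frac{c+s}{\sqrt2\,(1+\omega^2)} .
\end{equation}

The required $1/x=-s/c$ is a rational function of degree $P$.
It vanishes at infinity, has $P$ real poles $\epsilon_k$, and decreases between them.
Hence $1/x=\sum_kw_k/(\omega-\epsilon_k)$ with all $w_k>0$.
This is Eq.~\eqref{eq:tau} for $H=\mathrm{diag}(\epsilon_k)$, $\kappa=2\sum_kw_k$ and $\av{k|\gamma}=\sqrt{2w_k/\kappa}$.

The required derivative is $\partial_\theta(1/x)=-v/(2c^2)$.
It is rational and $O(\omega^{-2})$, and its only poles are at the $\epsilon_k$, of order at most two.
It therefore equals $\sum_k[\dot w_k/(\omega-\epsilon_k)+w_k\dot\epsilon_k/(\omega-\epsilon_k)^2]$ for real $\dot\epsilon_k$ and $\dot w_k$ with $\sum_k\dot w_k=0$.
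Shifting the eigenvalues of $H$ and rotating its eigenvectors, at fixed $\gamma$ and $\kappa$, realises any such values.

At $\eta=1/2$ we have $\tau=c(c+is)$, $\ell=s^2$ and $\dot\ell=scv$, so
\begin{equation}
\min_\nu\av{G_\nu}=\av{v^2(1+c^2)}-\av{c^2v}^2/\av{c^2}.
\end{equation}
Put equal weights at $P\alpha=P\pi+\pi/3$ and $P\alpha=P\pi-5\pi/3$.
There $(c,s)=\pm(\sqrt3/2,1/2)$ with opposite signs, and $\omega\to0$ as $P\to\infty$.
Thus $\av{c^2v}\to0$, and $\liminf_P\Qe\ge7(2+\sqrt3)/16>1.632$.

For a single photon, Eq.~\eqref{eq:single} reads
\begin{equation}
\Q=\av{v^2}+\frac{\av{s\,cv}^2}{\av{s^2}}-\frac{\av{c\,cv}^2}{\av{c^2}} .
\end{equation}
Let $\vartheta\in[0,\pi/2]$ be the angle between the lines spanned by $s$ and $c$ in $L^2(p)$.
The difference of the projectors onto these lines has norm $\sin\vartheta$.
The last two terms therefore total at most $\av{c^2v^2}\sin\vartheta$.
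By Eq.~\eqref{eq:vP}, $c^2v^2\le c^2(c+s)^2/2\le(3+2\sqrt2)/8$.
Also $\av{v^2}\le\frac12+\av{sc}\le\frac12(1+\cos\vartheta)$, because $\av{s^2}\av{c^2}\le1/4$. Hence
\begin{equation}
\Qs\le\frac12+\sqrt{\frac14+\frac{(3+2\sqrt2)^2}{64}}<\frac12+\frac{\sqrt{50}}8<1.384 .
\end{equation}
Since $1.632/1.384>7/6$, part (b) holds for large $P$.

\section{Proof of Theorem~\ref{th:sharp}}\label{app:sharp}

In both examples $\Gamma=2$.
Eliminating the states orthogonal to $\gamma_0$ gives $\tau=1-2R$, with $R=1/(1-iy)$ and a function $y(\omega)$ given below.
It satisfies $\im y>0$, so $|R|\le1$.
Put $d=\dot\ell/\sqrt\ell$, so that $f=d^2$.
Direct calculation gives
\begin{align}
\ell&=4|R|^2\im y,\qquad 2\dot\tau=-4iR^2\dot y=4i|R|^2\dot y\,(\tau-2R\im y),\label{eq:R1}\\
d&=\frac{2|R|\im\dot y}{\sqrt{\im y}}+4|R|\sqrt{\im y}\,\re(iR\dot y).\label{eq:R2}
\end{align}
We use one observation twice.
Suppose that $\ell\to0$ and $2\dot\tau+i\chi\tau\to0$ uniformly, where $\chi(\omega)$ is real and uniformly bounded.
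The triangle inequality in $L^2(p)$ then gives
\begin{equation}\label{eq:variance}
\min_\nu\av{|2\dot\tau-i\nu\tau|^2}=\av{\chi^2}-\av\chi^2+o(1).
\end{equation}
This and all error terms below are uniform in $\omega$ and $p$.

\subsection{The dimer with independent decay}

Put $c=27/4$, $\zeta=(\omega+J)/\epsilon$ and $n=1/(1+\zeta^2)$.
In the basis $(\ket a\pm\ket b)/\sqrt2$, the levels are $\pm J$ and their coupling is $\sqrt{c\epsilon}$. Therefore
\begin{equation}
y=\omega-J+i\epsilon-\frac c{\zeta+i},\qquad \dot y=-1+\frac{c}{\epsilon(\zeta+i)^2},\qquad
\im y=\epsilon+cn,\qquad \im\dot y=-\frac{2c\zeta n^2}\epsilon .
\end{equation}

For $\omega\ge0$ we have $n\le\epsilon^4$. Put $u=|R|^2$ there.
Equations~\eqref{eq:R1} and~\eqref{eq:R2} give $2\dot\tau=-4iu\tau+O(\epsilon)$, $4\epsilon u\le\ell=O(\epsilon)$ and $d=O(\sqrt\epsilon)$.

For $\omega<0$ we have $|\re y|\ge1/\epsilon-c$, so $R=O(\epsilon)$. Put $u=0$ there.
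Then $\dot\tau=O(\epsilon)$ and $\ell=O(\epsilon^2)$, and the second term of Eq.~\eqref{eq:R2} is $O(\epsilon)$.
The square of its first term is
\begin{equation}
16c\,\frac{|R|^2}{\epsilon^2}\,n^2(1-n)\,\frac{cn}{\epsilon+cn}.
\end{equation}
For $|\omega+J|>1$ this is $o(1)$, because $n\le\epsilon^2$.
For $|\omega+J|\le1$ we have $|R|/\epsilon\to1/2$.
Since $n^2(1-n)\le4/27$, it follows that $f\le4+o(1)$ for $\omega<0$, and that $f\to4$ at $n=2/3$.

Equation~\eqref{eq:variance} applies with $\chi=4u$.
Put weight $3/8$ at $\omega=J$, where $u\to1$, and weight $5/8$ at $n=2/3$.
Theorem~\ref{th:exact} gives
\begin{equation}
\Qe\ge16\cdot\tfrac38\cdot\tfrac58+4\cdot\tfrac58-o(1)=\tfrac{25}4-o(1).
\end{equation}

For a single photon, let $\bar u=\av u$ and $N=\av\ell\ge4\epsilon\bar u$.
Let $N_-=O(\epsilon^2)$ be the contribution of $\omega<0$ to $N$.
The Cauchy--Schwarz inequality on each half-axis gives $|\av{\dot\ell}|/\sqrt N\le2\sqrt{N_-/N}+o(1)$. So
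\begin{equation}
\Q\le16\bar u(1-\bar u)+4N_-/N+o(1).
\end{equation}
Each of the two terms is at most $4$.
The first is $o(1)$ if $\bar u\le\sqrt\epsilon$, and the second is $o(1)$ otherwise.
Hence $\Qs\le4+o(1)$, which proves part (a).

\subsection{The trimer}

Put $x=\omega-\Omega^2/\omega$, $r=\Omega/\omega$, $s=\operatorname{sgn}\omega$ and $z=1/(1-i\omega/\Omega^2)$.
Note that $\re z=|z|^2\le1$.
Eliminating $\ket2$ and $\ket3$ from Eq.~\eqref{eq:trimer} gives, at $\theta=0$,
\begin{equation}
y=x+\frac{iz}{\Omega^2},\qquad \dot y=-\frac r4+\frac{irz}{2\Omega}.
\end{equation}
For $\Omega\ge2$ we have
\begin{equation}
|xR|\le2,\qquad |r-s|=\frac{|x|}{|\omega|+\Omega},\qquad 1-|z|\le\frac{|\omega|}{\Omega^2}\le\frac{\Omega+|x|}{\Omega^2}.
\end{equation}
So $|r-s||R|$ and $(1-|z|)|R|$ are both $O(1/\Omega)$.
With $u=|zR|^2\le1$, Eqs.~\eqref{eq:R1} and~\eqref{eq:R2} become
\begin{equation}
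\ell=\frac{4u}{\Omega^2},\qquad 2\dot\tau=-isu\,\tau+O(1/\Omega),\qquad d=s\sqrt u+O(1/\Omega).
\end{equation}
Equation~\eqref{eq:variance} thus applies with $\chi=su$.

Put equal weights at $\omega=\pm\Omega$, where $u\to1$.
The variance of $\chi$ and $\av f$ both tend to $1$, so $\Qe\ge2-o(1)$.

For a single photon, let $\bar u=\av u$ and $m=\av{su}$, so that $|m|\le\bar u\le1$.
By the Cauchy--Schwarz inequality, $\av{\dot\ell}/\sqrt{\av\ell}=\av{d\sqrt u}/\sqrt{\bar u}=m/\sqrt{\bar u}+O(1/\Omega)$. Therefore
\begin{equation}
\Q=\av{u^2}-m^2+\frac{m^2}{\bar u}+o(1)\le\bar u+\bar u(1-\bar u)+o(1)\le1+o(1).
\end{equation}
Hence $\Qs\le1+o(1)$.
Together with Theorem~\ref{th:two}, this gives $\Qe/\Qs\to2$.

\end{document}
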